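# Sampling Matroid Bases in the Streaming Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of sampling a random basis of a rank-$r$ matroid whose elements arrive in a stream. Running the basis-exchange walk with one pass per step takes $\tilde O(r)$ passes. We show that polylogarithmically many passes and $\tilde O(r)$ words of memory suffice for every matroid. If the elements come with constant-factor overestimates of their marginal probabilities, one pass suffices. The main step is a nearly optimal domain sparsification theorem: sampling from a log-concave distribution on bases reduces to sampling on ground sets of $\tilde O(r)$ elements. This bound was known for strongly Rayleigh distributions, while the best bound for general matroids was $\tilde O(r^2)$.

## 1 Introduction

Spanning trees, forests with a prescribed number of edges, and bases drawn from a list of vectors over any field are all examples of matroid bases. Anari, Liu, Oveis Gharan and Vinzant [5] proved that a random basis can be sampled efficiently by the *basis-exchange walk*, which repeatedly drops a random element and adds a random replacement. Cryan, Guo and Mousa [15] showed that $\tilde O(r)$ steps suffice. The replacement depends on the current basis, so on a stream each step costs a pass.

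The same obstacle arises for random walks on graphs [16, 10]. For undirected graphs, Jin [18] gave a space-efficient way around it in one pass. His algorithm draws its samples before it knows where the walk will go, and consumes them afterwards. Arcs that would be requested too often are stored outright. The number of samples needed is bounded by reading the walk backwards in time.

In this paper we likewise draw samples in advance, now for matroids. The question of how many elements must be drawn in advance is known as *domain sparsification*. Anari and Dereziński [1] showed that, given estimates of the marginals, $\tilde O(r^2)$ elements suffice for every log-concave distribution; see [2] for extensions. Anari, Liu and Vuong [6] reached the nearly optimal $\tilde O(r)$ for strongly Rayleigh distributions, such as random spanning trees. Anari and Haqi [3] used this result in the broadcast congested clique. The proof in [6] relies on negative correlation, which fails for general matroids [17]. To our knowledge, the $\tilde O(r)$ bound has remained open for them. We prove it, and we also show how to do without the estimates.

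### 1.1 Streaming model

The input is a matroid of rank $r$ on a set $E$ of $n$ elements. We assume that it has no loops. Each element $e$ has an integer weight $w_e\in[1,W]$. A pass presents the elements in arbitrary order. The algorithm may test the independence of any set of elements that it currently holds. We count passes and memory. A word holds one element or $O(\log (nW))$ bits.

### 1.2 Random bases

The target distribution $\mu$ gives each basis $S$ probability proportional to $\prod_{e\in S}w_e$. An algorithm samples *within error* $\varepsilon$ if its output distribution has $\ell_1$ distance at most $\varepsilon$ from $\mu$. The notation $\tilde O$ hides powers of $\log(nW/\varepsilon)$.

Write $\mu(e)=\mathbb P_{S\sim\mu}[e\in S]$ for the *marginal* of $e$. The marginals sum to $r$. The *generating polynomial* of $\mu$ is
$$g(z)=\sum_S\mu(S)\prod_{e\in S}z_e .$$
For $z\ge0$ with $g(z)>0$, the *tilt* $\mu_z$ gives $S$ probability proportional to $\mu(S)\prod_{e\in S}z_e$.

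A distribution on the bases of a matroid is *log-concave* if $\ln g$ is concave on the positive orthant. It is *$W$-bounded* if any two bases that differ by one exchange have probabilities within a factor $W$. Our target is clearly $W$-bounded. It is log-concave by a theorem of Anari, Oveis Gharan and Vinzant [7]; see also [9]. The analysis of our Markov chain uses only these two properties.

### 1.3 Our results

Our main theorem needs no information about the matroid beyond the stream.

**Theorem 1.** *We can sample a basis of any weighted matroid within error $\varepsilon$ using $O(\log^5(nW/\varepsilon))$ passes and $\tilde O(r)$ words of memory.*

The memory is optimal up to logarithmic factors, since the output has $r$ elements. With estimates of the marginals, a single pass is enough.

**Theorem 2.** *Suppose each element arrives with a number $q_e\ge\mu(e)$, and let $Q=\sum_e q_e$. We can sample within error $\varepsilon$ using one pass and $\tilde O(Q)$ words of memory.*

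Both theorems rest on the following one. For $Q=O(r)$, it improves the domain size of [1] from $\tilde O(r^2)$ to $\tilde O(r)$.

**Theorem 3.** *Let $\mu$ be log-concave and $W$-bounded. Suppose we are given a basis and numbers $q_e\ge\mu(e)$ with sum $Q$. Then sampling from $\mu$ within error $\varepsilon$ reduces to sampling from $\tilde O(1)$ tilts of $\mu$, each supported on $\tilde O(Q)$ elements. For a weighted matroid, this takes $\tilde O(Qr)$ independence tests, however large $n$ is.*

Unlike the bounds of [1, 6], ours depend on $\log W$. For the uniform distribution on bases, $W=1$. We have not optimized the powers of the logarithm, and we make no claim about the running time in Theorem 1.

## 2 One pass, with estimates of the marginals

Let $\Lambda=\lceil C_0\ln(2nW/\varepsilon)\rceil$ for a large constant $C_0$. Let $T$ be the power of two in $[e^{\Lambda/10},2e^{\Lambda/10})$, and put
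$$K=\Lambda^{40},\qquad M=\Lambda^{19},\qquad L=\Lambda^{200}.$$
We freely use that $\Lambda$ is large. In particular, $T\ge n\Lambda^{300}$ and $1+nWT^3\le e^{\Lambda}$.

### 2.1 The algorithm

**Intuition.** We hide the current basis among random decoys, forget which elements were the decoys, and draw a new basis from the posterior distribution. This is essentially the chain of [1, 6]. The decoys do not depend on the current basis, so one pass can collect them for all steps. Elements with large marginals appear in almost every batch of decoys, and are in effect stored outright.

To analyze a step we run the addition of decoys backwards, starting from all elements and deleting decoys one at a time. Such a process is a localization scheme in the sense of Chen and Eldan [12], and is related to the field dynamics of [11]. A deletion reveals little if the deleted element had a small posterior marginal. In [6], negative correlation keeps all these marginals small.

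We allow some marginals to become large. We show that the number of such exceptions is a tiny multiple of the chain's current divergence from $\mu$. The exceptions therefore disappear as the chain converges.

**Description of the algorithm.** A *multiplicity vector* $k$ assigns to each element a power of two $k_e\in[1,T]$. Element $e$ then has *copies* $(e,1),\dots,(e,k_e)$. A *batch of rate $\theta$* contains each copy independently with probability $\theta/T$. Figure 1 gives the chain.

```
procedure Plant(S, Π)
    U ← Π ∪ {one uniformly random copy of each e ∈ S}
    return z, where z_e = (number of copies of e in U) / k_e

procedure RunChain(S_0, Π_1, ..., Π_M)     ▷ independent batches of rate K
    for i = 1, ..., M
        z ← Plant(S_{i-1}, Π_i)
        draw S_i from μ_z
    return S_M
```
*Figure 1: The chain. It uses only $S_0$ and the stored batches.*

Let $\pi=\mu^k$ be the distribution obtained by drawing $S\sim\mu$ and replacing each element by a uniformly random copy. Its generating polynomial comes from $g$ by a nonnegative linear substitution, so $\pi$ is log-concave. So are all its tilts.

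Write $\pi^U$ for $\pi$ conditioned on lying inside $U$. If the planted set of copies has law $\pi$, then its posterior given $U$ is $\pi^U$, because all bases have the same size. The projection of $\pi^U$ to $E$ is $\mu_z$. Hence $\mu$ is stationary for the chain.

### 2.2 Consequences of log-concavity

Let $d(a,b)=a\ln(a/b)-a+b$. We use the elementary bounds
$$(\sqrt a-\sqrt b)^2\le d(a,b),\qquad \frac{(a-b)^2}{2\max(a,b)}\le d(a,b)\le\frac{(a-b)^2}{b}.$$
Part (ii) below is a form of entropic independence [4].

**Lemma 4.** *Let $\varphi$ be a tilt of $\mu^k$ by a vector with entries in $\{0\}\cup[1,T]$. Let $m_c$ be its marginals, and consider only copies with $m_c>0$.*

*(i) The matrix with entries $B_{cf}=\mathbf 1[c=f]-\mathrm{Cov}_\varphi(c,f)/\sqrt{m_cm_f}$ satisfies $0\preceq B\preceq I$ and $B_{cc}=m_c$. Consequently $|B_{cf}|\le\sqrt{m_cm_f}$ and $\sum_fB_{cf}^2\le m_c$.*

*(ii) Every distribution $\varphi'$ with marginals $m'_c$ satisfies $\sum_c d(m'_c,m_c)\le \mathrm{KL}(\varphi'\|\varphi)$.*

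*(iii) For any set $F$ of copies and $S\sim\varphi$, every possible value of $S\cap F$ has probability at least $e^{-\Lambda|F|}$.*

*Proof.* Let $g_\varphi$ be the generating polynomial of $\varphi$.

(i) The covariance matrix is positive semidefinite. The Hessian of $\ln g_\varphi$ at the all-ones vector is $\mathrm{Cov}-\mathrm{diag}(m)$, which is negative semidefinite. So $0\preceq B\preceq I$. The last two claims follow from $B\succeq0$ and $B^2\preceq B$.

(ii) Concavity gives $\ln g_\varphi(z)\le\sum_c m_c(z_c-1)$. The variational formula for KL divergence gives $\mathrm{KL}(\varphi'\|\varphi)\ge\sum_c m'_c\ln z_c-\ln g_\varphi(z)$. Take $z_c=m'_c/m_c$.

(iii) Reveal the members of $F$ one at a time. Each conditional distribution is a $WT^2$-bounded distribution on the bases of a minor. Suppose the status of the next copy $c$ is not forced. Then every basis is one exchange away from a basis in which $c$ has the opposite status. Each basis has at most $nT$ such neighbors. So both outcomes have probability at least $1/(1+nWT^3)\ge e^{-\Lambda}$. ∎

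### 2.3 How much a batch reveals

Let $\nu$ be a distribution on the support of $\pi$. Suppose an observation $O$ is generated from $S$ by a fixed randomized procedure. Write $\mathcal I(O)$ for the KL divergence of its law when $S\sim\nu$ from its law when $S\sim\pi$.

**Lemma 5.** *Suppose $k_e\ge T\mu(e)$ for all $e$. Let $\pi=\mu^k$, $\kappa=\mathrm{KL}(\nu\|\pi)$ and $K\le\theta\le T$. Let $U$ be the union of $S\sim\nu$ and an independent batch of rate $\theta$. Put $a_c=T\pi(c)/\theta\le1/\theta$, and call $c\in U$ **bad** if $\pi^U(c)\notin[a_c/4,\,4a_c]$. Then*

*(a)* $\ \mathcal I(U)\le(1-\Lambda^{-17})\kappa+e^{-8\Lambda}$;

*(b)* $\ \mathbb E\sum_{c\text{ bad}}\big(\pi^U(c)+a_c\big)\le\Lambda^{10}\kappa/\theta+e^{-8\Lambda}$.

*Proof.* All probabilities refer to $S\sim\nu$.

**Step 1: revealing $U$ gradually.** Give each copy outside $S$ an independent exponential clock of rate 1. Let $u^*=\ln(T/\theta)\le\Lambda$, and write $t=Te^{-u}$ at time $u$. We may take $U$ to consist of $S$ and the copies whose clocks have not rung by time $u^*$.

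An observer who believes that $S\sim\pi$ watches the clocks during $[0,u^*]$. Initially all copies are *active*.

- An active copy whose clock rings is *deleted*.
- An active copy whose posterior marginal reaches $\delta=\Lambda^{-6}$ is *frozen*. Its clock is not watched again.

Let $A$ and $F$ be the current sets of active and frozen copies, and let $O_u$ be the observation up to time $u$.

The observer's posterior $\pi_u$ is a tilt of $\pi$. A deleted copy has factor $0$, and a copy watched for time $s$ without ringing has factor $e^s$. The true posterior $\nu_u$ is the same tilt of $\nu$. Let $m_c$ and $m'_c$ be the marginals of $\pi_u$ and $\nu_u$. Let $b=(m'_c-m_c)_{c\in A}$.

An active copy $f$ is deleted at rate $1-m'_f$, while the observer believes the rate is $1-m_f$. Put $h(u)=\mathbb E\,\mathrm{KL}(\nu_u\|\pi_u)$. The chain rule and the formula for the relative entropy of jump processes give
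$$\kappa-h(u)=\mathcal I(O_u)=\mathbb E\int_0^u\sum_{f\in A}d(1-m'_f,\,1-m_f)\,ds. \tag{1}$$
Each summand lies between $b_f^2/2$ and $2b_f^2$. In particular,
$$\mathbb E\int_0^{u^*}\|b\|^2\,du\le2\kappa. \tag{2}$$

**Step 2: separating noise from drift.** Let $B$ be the matrix of Lemma 4 for $\pi_u$. Deleting an active $f\ne c$ multiplies $m_c$ by $1+\rho_{cf}$, where
$$\rho_{cf}=-\frac{\mathrm{Cov}(c,f)}{m_c(1-m_f)}=\frac{B_{cf}}{1-m_f}\sqrt{\frac{m_f}{m_c}} .$$
Sums over $f$ in this step range over $A\setminus\{c\}$. Since active marginals are below $\delta$, Lemma 4(i) gives
$$|\rho_{cf}|\le2\delta,\qquad\sum_f\rho_{cf}^2\le2\delta. \tag{3}$$

Between deletions, the derivative of $m_c$ is the sum of its covariances with all active copies. Put $x_c=t\,m_c$. For active $c$ this gives
$$\frac{d}{du}\ln x_c=-m_c-\sum_f(1-m_f)\rho_{cf}.$$
We can therefore write $x_c=y_c^2e^{\xi_c}$, where
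$$y_c(u)=\sqrt{x_c(0)}\,\exp\Big(\tfrac12\int_0^u\beta_c\,ds\Big),\qquad \beta_c=-\sum_f b_f\rho_{cf},$$
$$\xi_c(u)=\sum_{\text{deletions of }f\ne c}\ln(1+\rho_{cf})-\int_0^u\Big(m_c+\sum_f(1-m'_f)\rho_{cf}\Big)ds .$$
We stop $y_c$ and $\xi_c$ when $c$ ceases to be active. Note that $y_c$ is continuous, and that $y_c(0)\le1$ by the hypothesis on $k$.

The noise $\xi_c$ is small. For $\lambda=\pm\Lambda^{5/2}$, the process
$$Z=\exp\Big(\lambda\sum_{\text{deletions}}\ln(1+\rho_{cf})-\int_0^u\sum_f(1-m'_f)\big((1+\rho_{cf})^\lambda-1\big)ds\Big)$$
is a martingale of mean one. For $|\rho|\le2\delta$ we have $(1+\rho)^\lambda-1\le\lambda\rho+5\lambda^2\rho^2$. So by (3),
$$\exp\Big(\lambda\Big(\xi_c+\int_0^u m_c\,ds\Big)\Big)\le Ze^{10\lambda^2\delta\Lambda}=Ze^{10}.$$
Also $\int m_c\,ds\le\delta\Lambda\le 1/(2\Lambda)$. Let $\tau$ be the first time at which some $|\xi_c|$ exceeds $1/\Lambda$. The maximal inequality and a union bound over the copies give
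$$\mathbb P[\tau\le u^*]\le2nT\exp(10-\Lambda^{3/2}/2)\le e^{-10\Lambda}. \tag{4}$$

**Step 3: bounding the drift.** Define
$$v_c=y_c-y_c(0),\qquad Y=\sum_{c\in A\cup F}v_c^2 .$$
We claim that for all $u\le u^*$,
$$\mathbb E\,Y(u\wedge\tau)\le\Lambda^2\kappa. \tag{5}$$

In this step, vectors are indexed by $A$ and multiplied coordinatewise. Frozen copies contribute constants to $Y$. So the drift of $Y$ is
$$\langle v,y\beta\rangle-\sum_{c\in A}(1-m'_c)v_c^2,$$
where the second term accounts for deletions.

Substituting $\sqrt{m_f/m_c}=y_fe^{\xi_f/2}/(y_ce^{\xi_c/2})$ into $\beta_c$ gives
$$y_c\beta_c=-\sum_{f\in A\setminus\{c\}}e^{-\xi_c/2}\,B_{cf}\,\frac{e^{\xi_f/2}}{1-m_f}\,y_fb_f .$$
Let $B_A$ be the principal submatrix of $B$ on $A$. Before time $\tau$, both scalar factors next to $B_{cf}$ are within $1/\Lambda$ of 1. The omitted diagonal entries of $B_A$ are below $\delta$. Hence $y\beta=-(B_A+\Delta)(yb)$ for a matrix $\Delta$ with $\|\Delta\|\le3/\Lambda$.

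Now split $yb=vb+y(0)b$. Since $0\preceq B_A\preceq I$ and $|b_c|\le1$,
$$-\langle v,B_A(vb)\rangle=\langle v,(I-B_A)(vb)\rangle-\sum_{c\in A}b_cv_c^2\le\sum_{c\in A}(1-b_c)v_c^2 .$$
The remaining terms of $\langle v,y\beta\rangle$ total at most $\frac3\Lambda\|v\|^2+2\|v\|\|b\|$.

The deletion term cancels almost all of the main term, because $(1-b_c)-(1-m'_c)=m_c<\delta$. So the drift of $Y$ is at most
$$\Big(\delta+\frac3\Lambda\Big)\|v\|^2+2\|v\|\|b\|\le\frac5\Lambda Y+\Lambda\|b\|^2 .$$
Grönwall's inequality, (2) and $u^*\le\Lambda$ give $\mathbb E\,Y(u\wedge\tau)\le2e^5\Lambda\kappa$. This proves (5).

Before time $\tau$, an active copy with $m_c>t^{-1/2}$ has $x_c>\sqrt\theta$, so $v_c^2\ge\sqrt\theta/4$. A frozen copy had $x_c\ge\delta\theta$ when it was frozen, so $v_c^2\ge\delta\theta/4$. By (4) and (5), at every time up to $u^*$,
$$\mathbb E\,\#\{c\in A:m_c>t^{-1/2}\}\le\frac{4\Lambda^2\kappa}{\sqrt\theta}+e^{-9\Lambda},\qquad \mathbb E|F|\le\frac{4\Lambda^8\kappa}{\theta}+nTe^{-10\Lambda}. \tag{6}$$

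**Step 4: proof of (a).** If $m_f\le t^{-1/2}$, then
$$b_f^2\le\frac8{\ln t}\,d(m'_f,m_f).$$
Indeed, if $m'_f\le t^{-1/4}$, then $b_f^2\le2t^{-1/4}d(m'_f,m_f)$. Otherwise $b_f^2\le m'_f$ and $d(m'_f,m_f)\ge m'_f(\frac14\ln t-1)$.

For the other active copies we use $b_f^2\le1$. Then (1), Lemma 4(ii) and (6) give
$$h'(u)\ge-\frac{16}{\ln t}\,h(u)-\frac{8\Lambda^2\kappa}{\sqrt\theta}-2e^{-9\Lambda}.$$
Since $\int_0^{u^*}du/\ln t=\ln(\ln T/\ln\theta)\le\ln\Lambda$ and $\sqrt\theta\ge\Lambda^{20}$, we obtain
$$h(u^*)\ge\Lambda^{-16}\kappa-8\Lambda^{-17}\kappa-2\Lambda e^{-9\Lambda}.$$

The set $U$ can be generated from $O_{u^*}$ and $S\cap F$, by running the unwatched clocks with fresh randomness. By data processing, the chain rule and Lemma 4(iii),
$$\mathcal I(U)\le\kappa-h(u^*)+\Lambda\,\mathbb E|F| .$$
Together with (6), this proves (a).

**Step 5: proof of (b).** Consider time $u^*$, and suppose $\tau>u^*$. The density of $\pi^U$ with respect to $\pi_{u^*}$ depends only on the intersection of the basis with $F$. So Lemma 4(ii) and (iii) give
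$$\sum_c\big(\sqrt{\pi^U(c)}-\sqrt{m_c}\big)^2\le\Lambda|F| .$$
For active $c$ we have $\sqrt{m_c}=e^{\xi_c/2}(\sqrt{a_c}+v_c/\sqrt\theta)$. If $c$ is also bad, then
$$\pi^U(c)+a_c\le18\big(\sqrt{\pi^U(c)}-e^{\xi_c/2}\sqrt{a_c}\big)^2\le36\big(\sqrt{\pi^U(c)}-\sqrt{m_c}\big)^2+54v_c^2/\theta .$$
A frozen copy contributes at most 2. So the sum in (b) is at most $38\Lambda|F|+54Y/\theta$. When $\tau\le u^*$, it is at most $2nT$. Now (4), (5) and (6) give (b). ∎

### 2.4 Convergence of the chain

Section 3 needs the chain to tolerate multiplicities that are too small. For a multiplicity vector $k$, define the *deficient* set and its mass by
$$D=\{e:k_e<T\mu(e)\},\qquad X=\sum_{e\in D}\mu(e).$$
Let $k^*_e$ be the least power of two that is at least $\max(k_e,T\mu(e))$. Thus $k^*_e=k_e$ outside $D$, and $k^*_e<2T\mu(e)$ on $D$. Let $D^*$ be the set of copies, under $k^*$, of elements of $D$.

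**Lemma 6.** *Suppose $S_0\cap D=\emptyset$. Then $\mathbb P[e\in S_i]\le MKk_e/T$ for all $e\in D$ and $i\le M$. The law of $S_M$ has KL divergence at most $\Lambda^{78}X+e^{-7\Lambda}$ from $\mu$.*

*Proof.* An element outside $S_0$ can enter the basis only through a batch. This gives the first claim, and also $\mathbb E|S_i\cap D|\le MKX$.

Let $\kappa_i$ be the divergence of the law of $S_i$ from $\mu$. Lift $S_i$ to uniformly random copies under $k^*$. This preserves the divergence. Let $U^*$ be the union of the lift and a batch of rate $K$ under $k^*$.

The vector $z$ used in the next step can be generated from $U^*$ and the part of the lift inside $D^*$. Outside $D$ we read $z$ from $U^*$, and on $D$ we draw it afresh from $S_i\cap D$. Since $\mu$ is stationary, data processing, Lemma 5(a) and Lemma 4(iii) give
$$\kappa_{i+1}\le(1-\Lambda^{-17})\kappa_i+e^{-8\Lambda}+\Lambda\,\mathbb E|U^*\cap D^*| .$$
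Here $\mathbb E|U^*\cap D^*|\le2KX+MKX\le 3MKX$. Also $\kappa_0\le r\Lambda$ by Lemma 4(iii). Hence
$$\kappa_M\le r\Lambda e^{-\Lambda^2}+\Lambda^{17}\big(e^{-8\Lambda}+3\Lambda MKX\big)\le\Lambda^{78}X+e^{-7\Lambda}. \qquad ∎$$

*Proof of Theorems 2 and 3.* Let $k_e$ be the least power of two that is at least $\max(1,T\min(q_e,1))$. Then $D=\emptyset$. By Lemma 6 and Pinsker's inequality, the law of $S_M$ is within $\varepsilon/4$ of $\mu$.

The expected total size of the batches is at most $MK(2Q+1)$. By a Chernoff bound, it exceeds twice this bound with probability at most $e^{-\Lambda}$, in which case we give up. One pass collects all the batches and finds $S_0$ greedily. Sampling from $\mu_z$ by enumerating the bases in its support takes $\tilde O(Q)$ words. This proves Theorem 2 and the first claim of Theorem 3.

For the second claim, we sample each tilt by the basis-exchange walk. For a weighted matroid, this walk comes within $\varepsilon'$ of its stationary distribution after $O(r\log(\log(1/p_{\min})/\varepsilon'))$ steps, where $p_{\min}$ is the least probability of a basis [15]. Here $p_{\min}\ge e^{-r\Lambda}$, and we take $\varepsilon'=\varepsilon/(4M)$. Each step makes $\tilde O(Q)$ independence tests. ∎

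### 2.5 Spanning trees

For spanning trees, the estimates can be computed during the pass. This consequence could also be derived from [6].

**Corollary 7.** *We can sample a weighted random spanning tree of a connected graph with $r+1$ vertices within error $\varepsilon$, using one pass over the edges and $\tilde O(r)$ words.*

*Proof.* We use the argument of online row sampling [14]. Let $\ell_e$ be $w_e$ times the effective resistance of $e$ in the graph formed by $e$ and all earlier edges. Kirchhoff's formula and Rayleigh monotonicity give $\ell_e\ge\mu(e)$.

At most $r$ edges join two components. Every other edge multiplies the total weight of the maximal forests by $1/(1-\ell_e)\ge e^{\ell_e}$. This weight starts at 1, never decreases, and ends at most $(nW)^r$. Hence $\sum_e\ell_e\le r+r\ln(nW)$.

Merge-and-reduce with the deterministic sparsifiers of [8] maintains a factor-2 spectral approximation of the current graph in $\tilde O(r)$ words. It yields $q_e\in[\ell_e,4\ell_e]$, and Theorem 2 applies. ∎

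## 3 Several passes, without estimates

In a general matroid, later elements can raise the marginal of an earlier one, so the argument of Corollary 7 is not available.

### 3.1 The algorithm

**Intuition.** We start with multiplicities that are too small and double some of them after each pass, in the manner of Clarkson's reweighting [13]. By Lemma 6, the chain errs only in proportion to the deficient mass $X$. Planting its output in a larger batch gives a first-order estimate of every marginal. A single estimate can be far off. However, concavity forces the estimates to expose an $\Omega(1/\Lambda)$ fraction of the deficient mass.

**Description of the algorithm.** Let $G=\ln g$ and $R_e(z)=\partial_eG(z)$. For a fixed vector $z$, the value $R_e(z)$ depends only on $e$ and the elements in the support of $z$. Figure 2 gives the procedure.

```
procedure Estimate
    find a basis S_0 greedily                         ▷ one pass
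    k_e ← T for e ∈ S_0, and k_e ← 1 otherwise
    repeat Λ^4 times                                  ▷ one pass per phase
        collect batches Π_1, ..., Π_M of rate K, and Π of rate L
        S ← RunChain(S_0, Π_1, ..., Π_M)
        z ← Plant(S, Π), and store z with its supporting elements
        flag every e with R_e(z) ≥ k_e / (32 L)
        k_e ← min(2 k_e, T) for every flagged e
```
*Figure 2: Finding the multiplicities.*

The vector $k$ is never stored. When $e$ arrives, we recompute $k_e$ from $S_0$ and the stored vectors $z$. Each $R_e(z)$ is a ratio of two sums over bases, which we evaluate exactly by enumeration.

### 3.2 Analysis of a phase

Fix the vector $k$ at the start of a phase, and put $p=L/T$. The elements of $S_0$ are never deficient, so Lemma 6 applies.

**Lemma 8.** $\ \mathbb E\sum_{e\text{ flagged}}k_e\le p\sum_ek_e+34rT$.

*Proof.* Condition on the planted copies, and let $U$ be the set formed by Plant. The expected size of $U$ is at most $p\sum_ek_e+r$. It remains to count the copies outside $U$ of flagged elements.

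Let $c$ be an unplanted copy of $e$. Let $\mathcal F_c$ be the event that $e$ would be flagged if the set were $U\setminus\{c\}$. This event is independent of whether $c\in U$, so
$$\mathbb P[c\notin U,\ e\text{ flagged}]\le\mathbb P[c\in U,\ \mathcal F_c]/p .$$
If $c\in U$ and $\mathcal F_c$ holds, then the odds of $c$ under $(\mu^k)^U$ are at least $1/(32L)$. Its marginal is then at least $1/(33L)$. The marginals sum to $r$, so at most $33Lr$ copies have this property. Dividing by $p$ gives $33rT$. ∎

**Lemma 9.** $\ \mathbb E\sum_{e\in D\text{ flagged}}\mu(e)\ge X/(100\Lambda)$.

*Proof.* We may assume $D\ne\emptyset$, so that $X>1/T$. By Lemma 6, the law of $S$ has divergence at most $2\Lambda^{78}X$ from $\mu$, and $\mathbb E|S\cap D|\le\Lambda^{59}X$.

**An ideal experiment.** Run Plant on the same $S$ with multiplicities $k^*$ and a batch of rate $L$. This gives a set $U^*$ and a vector $z^*$. We couple it with the real experiment as follows.

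- The real batch consists of the copies in the ideal batch with index at most $k_e$.
- The real planted index of $e$ is its ideal planted index modulo $k_e$.

Then $z$ and $z^*$ agree outside $D$.

Let $\pi=\mu^{k^*}$. Let $N_e$ be the number of copies of $e$ in $U^*$. Put $R_e=R_e(z)$ and $R^*_e=R_e(z^*)$. The marginal of $e$ under $\mu_{z^*}$ is $m^*_e=z^*_eR^*_e$, and we write $m^*(H)=\sum_{e\in H}m^*_e$.

Each copy $c\in U^*$ of $e$ has
$$\pi^{U^*}(c)=R^*_e/k^*_e,\qquad a_c=a_e:=\frac{\mu(e)}{pk^*_e}\le\frac1L .$$
We call $e$ bad if its copies in $U^*$ are bad. Let $\sigma$ be the expectation in Lemma 5(b). That lemma gives $\sigma\le\Lambda^{89}X/L$. Every copy lies in $U^*$ with probability at least $p$, so
$$\mathbb E\,m^*(D)\ge X/4-\sigma. \tag{7}$$

**Comparing $G(z)$ with $G(z^*)$.** Let $P=\{e\in S\cap D:k^*_e>\sqrt L\,k_e\}$. By Lemma 6, $\mathbb E|P|\le2MKX/\sqrt L$.

For $e\in P$ we have $z_e\le1\le Tz^*_e$. So replacing $z_e$ by $z^*_e$ lowers $G$ by at most $\ln T\le\Lambda$. After these replacements, concavity at $z^*$ gives
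$$G(z)-G(z^*)\le\Lambda|P|+\sum_{e\in D\setminus P}R^*_e\,(z_e-z^*_e).$$

Condition on $S$ and all the counts $N_e$. The copies of $e$ in $U^*$ then form a uniformly random subset of size $N_e$. Apart from the real planted copy, every real copy of $e$ that is used belongs to this subset. So the conditional expectation of $z_e-z^*_e$ is at most $\mathbf 1[e\in S]/k_e$.

For $e\in(S\cap D)\setminus P$ we have $R^*_e/k_e\le\sqrt L\,R^*_e/k^*_e$. Moreover $R^*_e/k^*_e\le4/L$ unless $e$ is bad. Therefore
$$\mathbb E[G(z)-G(z^*)]\le\Lambda\,\mathbb E|P|+\sqrt L\Big(\frac{4\Lambda^{59}X}{L}+\sigma\Big)\le\Lambda^{-10}X. \tag{8}$$

**Two bounds on $G$.** If $z_e>0$, then $R_e\le1/z_e\le T$. If $z_e=0$, every basis contributing to $\partial_eg(z)$ can exchange $e$ for an element in the support of $z$, which gives $R_e\le rWT$. Also $R_e>0$, since $e$ is not a loop. When $N_e\ge1$, Lemma 4(iii) gives $R^*_e\ge e^{-\Lambda}$. So in that case
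$$\ln(R^*_e/R_e)\ge-2\Lambda. \tag{9}$$

Define $\zeta_e=m^*_e/R_e$ on $D$ and $\zeta_e=z_e$ elsewhere. Concavity at $z$ gives
$$G(\zeta)\le G(z)+m^*(D).$$
Jensen's inequality under $\mu_{z^*}$ gives
$$G(\zeta)\ge G(z^*)+\sum_{e\in D}m^*_e\ln(\zeta_e/z^*_e),$$
where terms with $N_e=0$ are omitted. Since $\zeta_e/z^*_e=R^*_e/R_e$, we conclude that
$$\sum_{e\in D}m^*_e\ln(R^*_e/R_e)\le m^*(D)+G(z)-G(z^*). \tag{10}$$

**Counting flagged elements.** Let $H$ consist of the elements of $D$ that are flagged or bad. If $e\in D\setminus H$ and $N_e\ge1$, then
$$R^*_e\ge\frac{\mu(e)}{4p}>\frac{k_e}{4L}>8R_e,$$
so $\ln(R^*_e/R_e)>2$. Use this bound outside $H$ and (9) on $H$. Then (7), (8) and (10) give
$$(2\Lambda+2)\,\mathbb E\,m^*(H)\ge\mathbb E\,m^*(D)-\Lambda^{-10}X\ge X/5. \tag{11}$$

Finally we pass from $m^*$ to $\mu$. By the definition of bad elements,
$$\mathbb E\,m^*(H)\le\sigma+4\sum_{e\in D}a_e\,\mathbb E\big[N_e\,\mathbf 1[e\text{ flagged}]\big].$$
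The polynomial $g$ is affine in $z_e$, so $R_e$ is nonincreasing in $z_e$. Condition on everything except which copies of $e$ lie in the ideal batch. Being flagged is then a decreasing event, while the number of these copies is increasing. Harris's inequality gives
$$\mathbb E\big[N_e\,\mathbf 1[e\text{ flagged}]\big]\le pk^*_e\,\mathbb P[e\text{ flagged}]+\mathbb P[e\in S].$$
Hence
$$\mathbb E\,m^*(H)\le\sigma+4\,\mathbb E\sum_{e\in D\text{ flagged}}\mu(e)+\frac{4\Lambda^{59}X}{L}.$$
Comparing with (11) proves the lemma. ∎

### 3.3 Proof of Theorem 1

Consider the potential
$$\Phi=\sum_{e\in D}\mu(e)\log_2(k^*_e/k_e).$$
It satisfies $X\le\Phi\le\Lambda X\le\Lambda r$. Multiplicities never decrease, so no element ever becomes deficient. Each flagged $e\in D$ lowers $\Phi$ by $\mu(e)$.

By Lemma 9, each phase multiplies $\mathbb E\,\Phi$ by at most $1-1/(100\Lambda^2)$. If $D\ne\emptyset$, then $\Phi>1/T$. So after $\Lambda^4$ phases,
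$$\mathbb P[D\ne\emptyset]\le T\Lambda r\,e^{-\Lambda^2/100}\le e^{-\Lambda}.$$

Initially $\sum_ek_e\le2rT$. Since $p\Lambda^4\le1$, Lemma 8 gives $\mathbb E\sum_ek_e\le100\Lambda^4rT$ throughout. The expected number of copies sampled or planted in the whole procedure is therefore at most $r\Lambda^{210}$.

We abort Estimate if this number exceeds $r\Lambda^{211}$. We also abort if one further pass finds that $\sum_ek_e>\Lambda^5rT$. By Markov's inequality, a run aborts with probability at most $1/2$. We make up to $\Lambda$ independent runs and keep the first that does not abort.

Except with probability $2^{-\Lambda}+\Lambda e^{-\Lambda}$, we obtain multiplicities such that $q_e=k_e/T$ satisfies $q_e\ge\mu(e)$ and $\sum_eq_e\le\Lambda^5r$. A last pass applies Theorem 2 with error $\varepsilon/2$. In total we use $O(\Lambda^5)$ passes and $r\Lambda^{O(1)}$ words. ∎

## 4 Conclusion

Several questions remain open.

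- Can a basis of every matroid be sampled in a single pass with $\tilde O(r)$ words and no estimates? The case of forests with a prescribed number of edges is already interesting.
- The dependence on $W$ in Theorem 3 enters only through Lemma 4(iii). Can it be removed?
- Lemma 5 guarantees a contraction of only $\Lambda^{-17}$ per step. Do logarithmically many steps suffice?
- Can the number of bases be approximated within a constant factor using $\tilde O(r)$ words and polylogarithmically many passes?
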